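\documentclass{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\oG}{\overline\Gamma}

\title[Liouville theorems for G\r{a}rding equations]{Liouville theorems for G\r{a}rding equations without Hessian bounds or quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider entire solutions of $P(D^2u)=1$, where $P$ is an elliptic G\r{a}rding--Dirichlet polynomial, such as the $k$-Hessian or the complex Monge--Amp\`ere operator. We show that the shape of the large sublevel sets can force $u$ to be a quadratic polynomial. This happens if $u$ is asymptotic, with a power error, to a coercive quasiconvex function. It also happens if $u$ is comparable to an even convex function of superlinear and doubling growth, which may be anisotropic. No bound on the Hessian and no symmetry of $P$ is assumed, so the usual Pogorelov computation is unavailable. It is replaced by an estimate for second differences that is independent of the radius when lengths are measured by the linearized operator.
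\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We are concerned with entire solutions of
\begin{equation}\label{eq:main}
        P(D^2u)=1\quad\text{in }\R^n,\qquad u\in C^2(\R^n),
\end{equation}
where $n\ge2$ and $P$ is a real homogeneous polynomial of degree $k\ge1$ on $\Sym(n)$. We assume that $P(I)>0$ and that $s\mapsto P(sI-M)$ has only real roots for every $M\in\Sym(n)$. The G\r{a}rding cone $\Gamma$ is the component of $\{P\ne0\}$ containing $I$. We call $P$ an \emph{elliptic G\r{a}rding--Dirichlet polynomial} if, in addition, $\Gamma$ contains all positive definite matrices and $DP(I)$ is positive definite; compare \cite{HL}. Examples are the real and complex $k$-Hessian operators and $P(D^2u)=u_{11}\cdots u_{nn}$.

When $P=\det$, convex solutions of \eqref{eq:main} are quadratic by the theorem of J\"orgens, Calabi, and Pogorelov \cite{Jorgens,Calabi,Pogorelov}. For other operators there are nonquadratic solutions with $D^2u\in\Gamma$ \cite{Warren,MS}, so a further hypothesis is needed. Two kinds of hypotheses have been used.

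The first is a pointwise lower bound for the Hessian. For $\sigma_2$, Chang and Yuan \cite{CY} treated almost convex solutions, and Shankar and Yuan \cite{SY} treated semiconvex ones. Qiu, Yan, Zhou, and Zhu \cite{QYZZ} extended the latter result to the quotients $\sigma_k/\sigma_l$ with $k-l\le2$. Convex solutions were recently shown to be quadratic by Zhou and Zhu \cite{ZZ} for every $\sigma_k$, and by Chen, Hu, and Sheng \cite{CHS} for the complex Monge--Amp\`ere equation.

The second is quadratic growth. For $\sigma_k$ this line began with Bao, Chen, Guan, and Ji \cite{BCGJ}. Wang and Bao \cite{WB} assumed two-sided quadratic bounds, and Hu and Jiao \cite{HJ} showed that the lower bound suffices. For the complex Monge--Amp\`ere equation, Sz\'ekelyhidi asked whether solutions comparable to $1+|z|^2$ are quadratic. This was proved by Chu and Liu \cite{ChuLiu} and by Hu and Sheng \cite{HS}, who need only the lower bound. According to the account in \cite{HS}, lower bounds weaker than quadratic have been reached only with logarithmic corrections or under completeness of the K\"ahler metric.

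These results concern operators that are orthogonally or unitarily invariant. They leave open whether rigidity follows from the shape of $u$ at infinity when there is no Hessian bound, no quadratic rate, and no such invariance. Sz\'ekelyhidi's problem for a general $P$ is the isotropic case of this question. We answer the question affirmatively for two classes of shapes, which are described by the following definitions.

\begin{definition}
A polynomial $q$ of degree at most two is \emph{admissible} if $D^2q\in\oG$. A function is \emph{quasiconvex} if its sublevel sets are convex, and \emph{coercive} if it tends to $+\infty$ at infinity.
\end{definition}

\begin{definition}
A \emph{growth function} is an even convex function $\varphi:\R^n\to[0,\infty)$, positive away from the origin, for which there are $1<p\le p'<\infty$ with
\begin{equation}\label{eq:growth}
        \lambda^{p}\varphi(x)\le\varphi(\lambda x)\le\lambda^{p'}\varphi(x),
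        \qquad x\in\R^n,\quad\lambda\ge1.
\end{equation}
\end{definition}

In the following statements $P$ is any elliptic G\r{a}rding--Dirichlet polynomial, $u$ solves \eqref{eq:main}, and $q$ is admissible. The choice $q=0$ is allowed.

\begin{theorem}\label{thm:quasiconvex}
Suppose that there are a coercive quasiconvex function $\varphi\ge0$ and constants $\Lambda_0\ge1$ and $0<\theta<1$ such that
\begin{equation}\label{eq:hyp1}
        |u-q-\varphi|\le\Lambda_0(1+\varphi)^\theta\quad\text{in }\R^n.
\end{equation}
Then $u$ is a quadratic polynomial. In particular, every coercive solution whose large sublevel sets are convex is quadratic.
\end{theorem}

If $\varphi$ is a growth function, the error may be as large as $\varphi$ itself.

\begin{theorem}\label{thm:comparable}
Suppose that there are a growth function $\varphi$ and a constant $\Lambda_0\ge1$ such that
\begin{equation}\label{eq:hyp2}
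        \Lambda_0^{-1}\varphi-\Lambda_0\le u-q\le\Lambda_0\varphi+\Lambda_0\quad\text{in }\R^n.
\end{equation}
Then $u$ is a quadratic polynomial.
\end{theorem}

\begin{corollary}\label{cor:weighted}
If \eqref{eq:hyp2} holds with $\varphi=\sum_i|x_i|^{p_i}$ and all $p_i>1$, then $u$ is quadratic and every $p_i$ equals $2$.
\end{corollary}

\begin{remark}
A quadratic solution with $D^2u\in\Gamma$ satisfies both hypotheses with $\varphi=\epsilon|x|^2$ and $q=u-\varphi$ for small $\epsilon>0$, even if its Hessian is indefinite. Each theorem therefore characterizes the quadratic solutions on this branch. Coercivity alone is not enough; see Appendix~\ref{app:examples}.
\end{remark}

Theorem~\ref{thm:quasiconvex} contains the Liouville theorems for convex solutions in \cite{ZZ,CHS} (Remark~\ref{rem:convex}), but it places no restriction on $D^2u$ and none on the rate of growth. Theorem~\ref{thm:comparable} contains the two-sided results of \cite{WB,ChuLiu}, and it allows $u$ to be subquadratic by a power in some directions. To our knowledge both theorems are new already for $\sigma_k$ with $3\le k<n$ and for the complex Monge--Amp\`ere operator. For $u_{11}\cdots u_{nn}$, whose planar case was studied by Mooney and Savin \cite{MS}, we know of no earlier Liouville theorem under quadratic growth when $n\ge3$. We do not recover the one-sided theorems of \cite{HJ,HS}, and we do not settle the semiconvex conjecture of Chang and Yuan for $k\ge3$. We also do not know whether \eqref{eq:hyp2} suffices for every coercive convex $\varphi$.

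Our starting point is the treatment of the exterior Dirichlet problem by Liao and Bao \cite{LB}. They measure length by the radius that the linearized operator selects at the asymptotic Hessian, seek estimates that do not depend on the size of the domain, and conclude by a blow-down. For $A\in\Gamma$ the corresponding objects here are
\begin{equation}\label{eq:radius}
        DP(A)[H]=kP(A)\tr(G_AH),\qquad |x|_A:=(x^TG_A^{-1}x)^{1/2}.
\end{equation}
In our problem no asymptotic Hessian is given. We therefore attach a matrix $A_t$ to each level $t$ and let the adapted radius change with the level. None of the estimates in \cite{LB} is used.

The proofs rest on two facts. The first is that $G_A^{-1}$ is dominated by a fixed multiple of $A$ in the order of the cone, uniformly in $A$. This is the Dikin ellipsoid property of hyperbolic polynomials \cite{Guler}, and it supplies cutoff functions at every level. The second is an Alexandrov--Bakelman--Pucci estimate for second differences, which only needs ellipticity on the contact set. Several earlier ideas enter here. Second differences serve as subsolutions in \cite{CL}. Contact sets of degenerate linearized operators appear in \cite{CG,ZZ}, and a strict subsolution gives ellipticity on the contact set in \cite{Sz}. The tilted barrier in Section~\ref{sec:quasiconvex} is modelled on \cite{Caffarelli}. Section~\ref{sec:comparable} is related to the estimate of an averaging defect by a multiple of $1+|z|^2$ in \cite{HS}.

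Section~\ref{sec:operator} collects the properties of the adapted radius. Section~\ref{sec:estimates} proves the estimate for second differences and a criterion for rigidity. Theorems~\ref{thm:quasiconvex} and~\ref{thm:comparable} are proved in Sections~\ref{sec:quasiconvex} and~\ref{sec:comparable}. Appendix~\ref{app:examples} contains examples.

\section{The concave operator and the adapted radius}\label{sec:operator}

This section first compares adapted radii at different points of the cone. It then attaches a point of the cone to a sublevel set of the solution.

\subsection{Order relations on the G\r{a}rding cone}

We use the following results of G\r{a}rding \cite{Garding}; see also \cite{HL}. The cone $\Gamma$ is convex, and $F:=P^{1/k}$ is concave on $\oG$. For $A\in\Gamma$ and $X\in\Sym(n)$ one has
\[
        P(sA-X)=P(A)\prod_{j=1}^k\bigl(s-\lambda_j(X;A)\bigr)
\]
with real $\lambda_j(X;A)$, and $X\in\oG$ if and only if all these roots are nonnegative.

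Write $X\preceq Y$ when $Y-X\in\oG$. The usual matrix order is denoted by $\le$, and $X\le Y$ implies $X\preceq Y$. Since $F$ is concave and homogeneous of degree one, it is nondecreasing with respect to $\preceq$ on $\oG$. Moreover $\Gamma+\oG\subset\Gamma$, and $G_{sA}=s^{-1}G_A$ for $s>0$.

\begin{lemma}\label{lem:cone}
Let $A,B\in\Gamma$, $X\in\oG$, and $s>0$.
\begin{enumerate}
\item[(a)] $\tr(G_AA)=1$ and $0\le F(X)\le F(A)\tr(G_AX)$.
\item[(b)] $X\preceq k\tr(G_AX)\,A$. The matrix $G_A$ is positive definite, and $G_A^{-1}\preceq knA$.
\item[(c)] $F(A+X)\ge F(A)\bigl(1+\tr(G_AX)\bigr)^{1/k}$.
\item[(d)] If $A\preceq sB$, then $G_B\le ksG_A$; equivalently, $|x|_A^2\le ks|x|_B^2$.
\item[(e)] If $A\preceq sB$ and $F(B)\le sF(A)$, then $C^{-1}G_A\le G_B\le CG_A$ with $C=C(n,k,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from homogeneity and concavity. Put $\lambda_j=\lambda_j(X;A)\ge0$. Then
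\[
        P(A+X)=P(A)\prod_j(1+\lambda_j),\qquad \sum_j\lambda_j=k\tr(G_AX),
\]
which gives (c). The roots of $(\sum_i\lambda_i)A-X$ relative to $A$ are $\sum_i\lambda_i-\lambda_j\ge0$, which is the first assertion of (b). If $\xi^TG_A\xi=0$, this assertion gives $-\xi\otimes\xi\in\oG$. By (a), $\xi^TG_I\xi\le0$, so $\xi=0$. Thus $G_A>0$, and we may take $X=G_A^{-1}$ to finish (b).

For (d), part (b) gives $\xi\otimes\xi\preceq ks(\xi^TG_A\xi)B$, and we apply $\tr(G_B\,\cdot)$ to both sides. For (e), note that $A+G_B^{-1}\preceq(s+kn)B$. By (c),
\[
        F(A)\bigl(1+\tr(G_AG_B^{-1})\bigr)^{1/k}\le(s+kn)F(B)\le s(s+kn)F(A).
\]
Hence $G_A\le CG_B$. The opposite inequality is (d).
\end{proof}

\subsection{The matrix attached to a sublevel set}

From now on set
\[
        w:=u-q,\qquad Q:=D^2q\in\oG.
\]
Under either hypothesis $w$ is coercive. At a minimum point, $D^2u\ge Q$, so $D^2u\in\oG$. Since $P(D^2u)$ never vanishes, $D^2u\in\Gamma$ everywhere and $F(D^2u)=1$.

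For $B>0$ write $\|x\|_B:=(x^TBx)^{1/2}$. This norm will describe a sublevel set, and it should be distinguished from the adapted radius.

\begin{lemma}\label{lem:size}
Let $w\ge0$, $B>0$, $z\in\R^n$, $t>0$, and $\Lambda\ge1$. Suppose that $w\le\Lambda t$ on $\{\|x-z\|_B\le1\}$. Suppose also that there are an open set $K\subset\{\|x-z\|_B<\Lambda\}$ and a point $x_0\in K$ such that $w\ge w(x_0)+t/\Lambda$ on $\partial K$. Then $A:=Q+tB$ belongs to $\Gamma$, and
\[
        (4\Lambda)^{-1}\le F(A)\le\Lambda^3.
\]
\end{lemma}

\begin{proof}
The function $w-2\Lambda t\|x-z\|_B^2$ is nonnegative at $z$ and negative on $\{\|x-z\|_B=1\}$. At an interior maximum, $D^2u\le Q+4\Lambda tB\preceq4\Lambda A$. This gives $A\in\Gamma$ and the lower bound. The function $w-t\|x-z\|_B^2/(2\Lambda^3)$ is larger on $\partial K$ than at $x_0$. At an interior minimum, $D^2u\ge Q+\Lambda^{-3}tB\succeq\Lambda^{-3}A$, which gives the upper bound.
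\end{proof}

In both applications we shall have a matrix $B_t>0$ for every large $t$. We then write
\begin{equation}\label{eq:At}
        A_t:=Q+tB_t,\qquad |x|_t:=t^{-1/2}|x|_{A_t}=|x|_{A_t/t}.
\end{equation}
By Lemma~\ref{lem:cone}(d),
\begin{equation}\label{eq:monotone}
        s\le t\ \text{ and }\ B_t\le n^2B_s
        \quad\Longrightarrow\quad |x|_t\le n\sqrt k\,|x|_s .
\end{equation}

\section{Uniform estimates for second differences}\label{sec:estimates}

Define
\[
        Lf:=\tr(G_{D^2u}D^2f),\qquad
        \delta_ew(x):=\tfrac12\bigl(w(x+e)+w(x-e)\bigr)-w(x).
\]
Lemma~\ref{lem:cone}(a) shows that $Lu=1$ and that $Lu(\cdot\pm e)\ge1$. Since $\delta_eq$ is constant,
\begin{equation}\label{eq:subsolution}
        L(\delta_ew)\ge0\quad\text{in }\R^n.
\end{equation}
We have no control of the ellipticity of $L$. The next estimate gains it from the cutoff function, at the points where it is needed.

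\subsection{The radius-independent estimate}

\begin{proposition}\label{prop:contact}
Let $\Lambda\ge1$ and $t>0$, and let $A\in\Gamma$ satisfy $Q\preceq A$ and $F(A)\ge1/\Lambda$. Measure all lengths in the norm $\|x\|:=t^{-1/2}|x|_A$. Let $\Omega$ be an open set of diameter at most $\Lambda$ such that $|w|\le\Lambda t$ within distance $1/\Lambda$ of $\Omega$. Let $\psi\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{eq:cutoff}
        L\psi\le\Lambda-\Lambda^{-1}\tr(G_{D^2u}A)\quad\text{in }\Omega.
\end{equation}
For $0<\|e\|\le1/(4\Lambda)$ and $a>0$, put $h:=a^{-1}\delta_ew-\psi$. Suppose that some $y\in\Omega$ satisfies
\begin{equation}\label{eq:peak}
        h(y)\ge\max_{\partial\Omega}h+\frac{2t}\Lambda,
        \qquad
        \delta_ew\ge\frac{at}\Lambda\quad\text{on }\Bigl\{x\in\Omega:h(x)\ge h(y)-\frac t\Lambda\Bigr\}.
\end{equation}
Then $a\le C\|e\|^2$, where $C$ depends only on $n$, $k$, and $\Lambda$.
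\end{proposition}

\begin{proof}
We show that $\delta_ew\ge at/\Lambda$ on a set of definite measure, and then bound the measure of such sets from above.

Put $T=G_A^{1/2}$. Substitute $x=\sqrt t\,Tx'$, divide $u$, $q$, and $\psi$ by $t$, and replace $P$ by $M\mapsto P(T^{-1}MT^{-1})$. The new polynomial is again an elliptic G\r{a}rding--Dirichlet polynomial of degree $k$, and the hypotheses are preserved with $TAT$ in place of $A$. We may thus assume that $t=1$ and $G_A=I$, so that $\|\cdot\|$ is the Euclidean norm.

\smallskip
\noindent\emph{Step 1. The contact set.}
Let
\[
        \mathcal C:=\{x\in\Omega:\ D^2h(x)\le0,\ h(x)\ge h(y)-1/\Lambda\}.
\]
If $|\xi|\le\Lambda^{-2}$, then $|\xi\cdot(x-y)|\le1/\Lambda$ on $\overline\Omega$. By \eqref{eq:peak}, the maximum of $h-\xi\cdot(x-y)$ is attained at a point of $\mathcal C$. Hence $Dh(\mathcal C)$ contains the ball of radius $\Lambda^{-2}$.

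At a point of $\mathcal C$, write $M=D^2u$. By \eqref{eq:subsolution} and \eqref{eq:cutoff},
\[
        0\le\tr\bigl(G_M(-D^2h)\bigr)\le\Lambda-\Lambda^{-1}\tr(G_MA).
\]
Thus $\tr(G_MA)\le\Lambda^2$, and Lemma~\ref{lem:cone}(b) gives $A\preceq k\Lambda^2M$. Since $F(M)=1\le\Lambda F(A)$, Lemma~\ref{lem:cone}(e) gives $G_M\ge cI$. The same display now shows that $0\le-D^2h\le CI$ on $\mathcal C$. The area formula yields $|\mathcal C|\ge c$, and therefore
\begin{equation}\label{eq:lower-measure}
        |\{x\in\Omega:\delta_ew\ge a/\Lambda\}|\ge c.
\end{equation}

\smallskip
\noindent\emph{Step 2. The distribution of second differences.}
We claim that
\begin{equation}\label{eq:upper-measure}
        |\{x\in\Omega:\delta_ew\ge\lambda|e|^2\}|\le C/\lambda,\qquad\lambda>0.
\end{equation}
Put $r=1/(4\Lambda)$, and cover $\Omega$ by at most $C$ balls of radius $r$ centered in $\Omega$. Fix one of them, and let $D_s$ be the concentric ball of radius $s$. By Lemma~\ref{lem:cone}(a) and $Q\preceq A$,
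\[
        \Delta w=\tr(G_AD^2u)-\tr(G_AQ)\ge-1.
\]
Since $|w|\le\Lambda$ on $D_{4r}$, testing $\Delta w+1\ge0$ against a cutoff function shows that $g:=\mathbf 1_{D_{3r}}\Delta w$ satisfies $\|g\|_{L^1}\le C$. Write $w=\mathcal Ng+w_0$, where $\mathcal Ng$ is the Newton potential. The function $w_0$ is harmonic in $D_{3r}$ and bounded in $L^1(D_{3r})$. Hence $|\delta_ew_0|\le C|e|^2$ on $D_r$. By Taylor's formula, almost everywhere,
\[
        \delta_e(\mathcal Ng)=e^TD^2(\mathcal Ng_e)\,e,
        \qquad
        g_e:=\frac12\int_{-1}^1(1-|s|)\,g(\cdot+se)\,ds,
\]
and $\|g_e\|_{L^1}\le C$. The Calder\'on--Zygmund inequality \cite[Chapter~II]{Stein} states that
\[
        |\{|D^2\mathcal Nf|>\lambda\}|\le C(n)\lambda^{-1}\|f\|_{L^1}.
\]
Applied to $g_e$, it proves \eqref{eq:upper-measure} for $\lambda\ge C$. For smaller $\lambda$ the claim follows from $|\Omega|\le C$.

Taking $\lambda=a/(\Lambda|e|^2)$ and using \eqref{eq:lower-measure}, we obtain $a\le C|e|^2$.
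\end{proof}

\subsection{From upper Hessian bounds to rigidity}

An upper bound in the adapted radius is enough, even if the radius depends on the set. The equation forces all these radii to be comparable.

\begin{proposition}\label{prop:rigidity}
Let $\Lambda\ge1$. Suppose that for every compact $K\subset\R^n$ there is $A\in\Gamma$ with
\[
        Q\preceq A,\qquad F(A)\le\Lambda,\qquad D^2w\le\Lambda G_A^{-1}\quad\text{on }K.
\]
Then $u$ is a quadratic polynomial.
\end{proposition}

\begin{proof}
On $K$ we have $D^2u\preceq(1+kn\Lambda)A$ and $F(A)\le\Lambda F(D^2u)$. By Lemma~\ref{lem:cone}(e), $G_{D^2u}$ is comparable to $G_A$ on $K$, with a constant independent of $K$. Take $K=\{0,x\}$ and put $G_0:=G_{D^2u(0)}$. Then
\[
        C^{-1}G_0\le G_{D^2u(x)}\le CG_0,\qquad D^2u(x)\le Q+CG_0^{-1},\qquad x\in\R^n.
\]
As $\tr(G_0D^2u)>0$, the Hessian is bounded. Following \cite{LB}, we pass to the infimum of the tangent planes,
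\[
        F_B(M):=\inf_{x\in\R^n}\tr(G_{D^2u(x)}M).
\]
This operator is concave and uniformly elliptic on $\Sym(n)$, and $F_B(D^2u)=1$ by Lemma~\ref{lem:cone}(a). The Evans--Krylov theorem \cite[Theorem~6.6]{CC} bounds the interior $C^{2,\alpha}$ norm of a solution of such an equation in terms of its supremum. The blow-downs $R^{-2}u(Rx)$, $R\ge1$, are uniformly bounded on the ball of radius two. Hence
\[
        |D^2u(x)-D^2u(0)|\le C(|x|/R)^\alpha\qquad\text{for }|x|<R.
\]
Letting $R\to\infty$ shows that $D^2u$ is constant.
\end{proof}

\section{Solutions asymptotic to a quasiconvex function}\label{sec:quasiconvex}

Assume \eqref{eq:hyp1}. For $t\ge1$, the set $\{w<t\}$ lies in the convex set $\{\varphi\le t+Ct^\theta\}$, on which $w<t+C't^\theta$. Translate the origin and add a constant to $q$ so that $\min w=w(0)=0$, and put
\[
        S_t:=\{w<t\},\qquad K_t:=\conv S_t.
\]
Then there are $\Lambda_1$ and $t_0\ge1$ such that
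\begin{equation}\label{eq:hull}
        K_t\subset S_{t+\Lambda_1t^\theta}\subset S_{2t},\qquad t\ge t_0.
\end{equation}
Only \eqref{eq:hull} and coercivity are used below, which covers the last assertion of Theorem~\ref{thm:quasiconvex}. In this section $c$ and $C$ depend only on $n$ and $k$, unless further dependence is indicated.

\subsection{Geometry of the large sublevel sets}

The set $K_t$ is open, bounded, and convex, and $w\ge t$ on $\partial K_t$. By John's lemma there are $z_t$ and $B_t>0$ with
\[
        \{\|x-z_t\|_{B_t}<1\}\subset K_t\subset\{\|x-z_t\|_{B_t}<n\}.
\]
Use the notation \eqref{eq:At}. Lemma~\ref{lem:size} gives $A_t\in\Gamma$ and $c\le F(A_t)\le C$ for $t\ge t_0$. Observe also that
\begin{equation}\label{eq:chord}
        y\pm x\in K_t\quad\Longrightarrow\quad\|x\|_{B_t}<n.
\end{equation}
Consequently $B_t\le n^2B_s$ for $s\le t$, and \eqref{eq:monotone} applies.

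\begin{lemma}[Separation of levels]\label{lem:separation}
Put $\beta:=2/(k+2)$. There is $c_0=c_0(n,k)>0$ with the following property. If $t\ge t_0$, $0<s\le t$, and $0<\eta\le1$, then
\[
        w(x)\le s-\eta t\ \text{ and }\ |e|_t<c_0\eta^{1/\beta}
        \quad\Longrightarrow\quad x+e\in K_s.
\]
\end{lemma}

\begin{proof}
If $x$ were close to a supporting plane of $K_s$, a quadratic barrier on a thin cap would keep $w(x)$ close to $s$.

Suppose that $w(x)\le s-\eta t$ and $x+e\notin K_s$. Choose $\nu$ so that $\ell(y):=\nu\cdot(x+e-y)$ is positive on $K_s$, normalized by $t\,\nu^TG_{A_t}\nu=1$. Then $\ell(x)\le|e|_t$. Set
\[
        d:=\frac{4|e|_t}\eta,\qquad\epsilon:=\frac\eta{4(n^2+1)},\qquad D:=K_s\cap\{\ell<d\},
\]
so that $x\in D$, and define
\[
        b(y):=s-\frac{t\ell(y)}d+\epsilon t\Bigl(\|y-z_t\|_{B_t}^2+\frac{\ell(y)^2}{d^2}-n^2-1\Bigr).
\]
The bracket lies in $[-n^2-1,0]$ on $\overline D$. On $\partial K_s\cap\overline D$ we have $b\le s\le w$. On $\{\ell=d\}\cap\overline D$ we have $b\le s-t\le0\le w$. On the other hand, $b(x)\ge s-\eta t/2>w(x)$. Hence $w-b$ has an interior minimum in $D$. At that point,
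\[
        D^2u\ge Q+2\epsilon t\bigl(B_t+d^{-2}\nu\otimes\nu\bigr)
        \succeq2\epsilon\bigl(A_t+td^{-2}\nu\otimes\nu\bigr).
\]
Lemma~\ref{lem:cone}(c) gives
\[
        1\ge2\epsilon F(A_t)(1+d^{-2})^{1/k}\ge c\eta d^{-2/k}.
\]
Thus $d\ge c\eta^{k/2}$, and $|e|_t\ge c\eta^{1+k/2}=c\eta^{1/\beta}$.
\end{proof}

\begin{lemma}\label{lem:geometry}
There are $c_1,c_2>0$, depending only on $n$ and $k$, such that the following hold for $t\ge t_0$.
\begin{enumerate}
\item[(a)] $K_{t/2}+\{|e|_t<c_1\}\subset K_t$.
\item[(b)] $|e|_{2^jt}\le(C/j)\,|e|_t$ for all $j\ge1$ and $e\in\R^n$.
\item[(c)] If $|e|_t\le c_2$, then $\delta_ew\le Ct|e|_t^\beta+C't^\theta$ on $S_t$, where $C'=C'(\Lambda_1,t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:separation} with $s=t$ and $\eta=1/2$, and take convex hulls.

By (a) and \eqref{eq:monotone}, $K_{2^{i-1}t}+\{|e|_t<c\}\subset K_{2^it}$ for every $i\ge1$. Since $0\in K_t$, the set $K_{2^jt}$ contains $\{|e|_t<jc\}$. By \eqref{eq:chord} and Lemma~\ref{lem:cone}(b),
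\[
        B_{2^jt}\le Cj^{-2}t^{-1}G_{A_t}^{-1}\preceq Cj^{-2}t^{-1}A_t.
\]
Together with $Q\preceq A_t$, this gives $A_{2^jt}/(2^jt)\preceq Cj^{-2}A_t/t$. Now (b) follows from Lemma~\ref{lem:cone}(d).

For (c), let $x\in S_t$ and $e\ne0$, and put $\eta:=(2|e|_{2t}/c_0)^\beta$. By \eqref{eq:monotone}, $\eta\le C|e|_t^\beta\le1/2$ if $c_2$ is small. Apply Lemma~\ref{lem:separation} at the level $2t$ with $s=w(x)+2\eta t$. It gives $x\pm e\in K_s\subset K_{\max\{s,t_0\}}$. By \eqref{eq:hull},
\[
        w(x\pm e)\le w(x)+2\eta t+t_0+\Lambda_1(2t)^\theta.\qedhere
\]
\end{proof}

\subsection{Iteration over expanding sublevel sets}

For a fixed vector $e\ne0$, let
\[
        m(t):=\sup_{S_t}(\delta_ew)^+,\qquad C_*:=22n^2.
\]
In the next lemma it is essential that $C_*$ does not depend on $N$.

\begin{lemma}\label{lem:recursion}
For every $N\ge16n^2$ there are $c_N,C_N>0$, depending only on $n$, $k$, and $N$, such that
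\[
        m(t/N)\le\frac{C_*}N\,m(t)+C_N\,t\,|e|_t^2
        \qquad\text{if }t\ge t_0\text{ and }|e|_t\le c_N.
\]
\end{lemma}

\begin{proof}
We build a cutoff from $w$ and a quadratic polynomial whose Hessian lies inside the cone. The polynomial provides growth in the directions in which $S_t$ is long.

Write $m=m(t)$. We may assume that $\delta_ew(y)>C_*m/N$ for some $y\in S_{t/N}$; in particular, $m>0$. Put $\gamma:=1/(2kn)$, $R:=(N/\gamma)^{1/2}$, and
\[
        \Omega:=S_{t/2}\cap\{|x-y|_t<R\},\qquad
        \psi(x):=w(x)-\frac tN\bigl(\|x-y\|_{B_t}^2-\gamma|x-y|_t^2\bigr).
\]
Since $\|x-y\|_{B_t}\le2n$ on $\overline\Omega$,
\[
        \psi(y)<\frac tN,\qquad
        \psi\ge-\frac{4n^2t}N\ \text{ in }\Omega,\qquad
        \psi\ge\frac t2-\frac{4n^2t}N\ge\frac t4\ \text{ on }\partial\Omega.
\]
Moreover,
\[
        D^2\psi=D^2u-\Bigl(1-\frac2N\Bigr)Q-\frac1N\bigl(A_t-2\gamma G_{A_t}^{-1}\bigr)-\frac1NA_t .
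\]
Both $Q$ and $A_t-2\gamma G_{A_t}^{-1}$ belong to $\oG$, so
\[
        L\psi\le1-N^{-1}\tr(G_{D^2u}A_t).
\]

Set $a:=m/t$ and $h:=a^{-1}\delta_ew-4\psi$. Then $h\le0$ on $\partial\Omega$, while
\[
        h(y)\ge(C_*-4)t/N\ge2t/N.
\]
At points of $\Omega$ where $h\ge h(y)-t/N$,
\[
        a^{-1}\delta_ew=h+4\psi\ge(C_*-5-16n^2)t/N\ge t/N.
\]
By Lemma~\ref{lem:geometry}(a) and \eqref{eq:hull}, $0\le w\le2t$ within $|\cdot|_t$-distance $c_1$ of $\Omega$. Proposition~\ref{prop:contact} therefore applies with $A=A_t$, the cutoff $4\psi$, and $\Lambda=\Lambda(n,k,N)$. It gives $m\le C_Nt|e|_t^2$. Since $m(t/N)\le m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasiconvex}]
Put $\vartheta:=(2C_*)^{-1/\beta}$. By Lemma~\ref{lem:geometry}(b), we can fix $N=2^j\ge16n^2$, depending only on $n$, $k$, and $\theta$, such that
\[
        |e|_{Nt}\le\vartheta|e|_t\quad\text{for all }e\text{ and }t\ge t_0,
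        \qquad N^{\theta-1}\le(2C_*)^{-1}.
\]
Let $t\ge t_0$ and $0<|e|_t\le\min\{c_2,c_N\}$, and write $\mu(t):=m(t)/t$. Lemma~\ref{lem:recursion} at the level $Nt$ reads
\[
        \mu(t)\le C_*\mu(Nt)+NC_N|e|_{Nt}^2.
\]
The same inequality holds with $N^it$ in place of $t$. Since $C_*\vartheta^2\le1/2$, iteration gives
\[
        \mu(t)\le2NC_N|e|_t^2+C_*^i\,\mu(N^it),\qquad i\ge1.
\]
By Lemma~\ref{lem:geometry}(c), $\mu(N^it)\le C''(2C_*)^{-i}$ with $C''$ independent of $i$. The last term thus disappears as $i\to\infty$, and
\[
        \delta_ew\le2NC_N|e|_{A_t}^2\quad\text{on }S_t.
\]
Letting $e\to0$ along a fixed direction yields $D^2w\le4NC_NG_{A_t}^{-1}$ on $S_t$. The constant is independent of $t$, and the sets $S_t$ exhaust $\R^n$. Proposition~\ref{prop:rigidity} completes the proof.
\end{proof}

\begin{remark}\label{rem:convex}
We explain how to recover the theorems of \cite{ZZ,CHS}. Let $u$ be a convex solution, and subtract a linear function whose slope lies in the relative interior of $Du(\R^n)$. Then $u$ is constant along a subspace $V$ and coercive on $V^\perp$. Since $D^2u(0)\in\Gamma$ is nonnegative and vanishes on $V$, every matrix $M'\oplus0$ with $M'>0$ on $V^\perp$ belongs to $\Gamma$. Hence $M'\mapsto P(M'\oplus0)$ is an elliptic G\r{a}rding--Dirichlet polynomial on $V^\perp$. Theorem~\ref{thm:quasiconvex} applies there; the case $\dim V^\perp=1$ is trivial.
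\end{remark}

\section{Solutions comparable to a growth function}\label{sec:comparable}

Assume \eqref{eq:hyp2}, and add a constant to $q$ so that
\begin{equation}\label{eq:comparable}
        \Lambda_0^{-1}\varphi\le w\le\Lambda_0\varphi+2\Lambda_0.
\end{equation}
There is now no analogue of Lemma~\ref{lem:geometry}(c), and $\delta_ew$ could a priori be as large as $w$. We compensate by constructing one cutoff function that works at all levels. In this section $c$ and $C$ depend only on $n$, $k$, $p$, $p'$, and $\Lambda_0$.

\subsection{A global cutoff function}

Let $K_t:=\{\varphi<t\}$, and let $\gamma_t$ be the norm whose open unit ball is $K_t$. By \eqref{eq:growth}, for $x\ne0$,
\begin{equation}\label{eq:gauge}
        \gamma_t(x)\ \text{ lies between }\ \bigl(\varphi(x)/t\bigr)^{1/p}\ \text{ and }\ \bigl(\varphi(x)/t\bigr)^{1/p'}.
\end{equation}
John's lemma for symmetric bodies gives $B_t>0$ with $\gamma_t\le\|\cdot\|_{B_t}\le\sqrt n\,\gamma_t$. By convexity $K_s\subset K_t\subset(t/s)K_s$ for $s\le t$, and so
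\begin{equation}\label{eq:Bt}
        B_t\le nB_s,\qquad B_s\le n(t/s)^2B_t,\qquad s\le t.
\end{equation}
Use the notation \eqref{eq:At}. For $t\ge4\Lambda_0^2$, \eqref{eq:comparable} gives $w\le3\Lambda_0t$ on $\overline{K_t}$ and $w\ge w(0)+t/(2\Lambda_0)$ on $\partial K_t$. Lemma~\ref{lem:size} shows that $A_t\in\Gamma$ and $c\le F(A_t)\le C$. Since $B_t>0$ and $\tr(G_{A_t}tB_t)\le1$, we also have $tB_t\le G_{A_t}^{-1}$. Thus
\begin{equation}\label{eq:gauge-radius}
        \gamma_t(x)\le|x|_t.
\end{equation}

Fix any $t_0\ge4\Lambda_0^2$, and put $\sigma(x):=\varphi(x)+t_0$. The constants below do not depend on $t_0$.

\begin{lemma}\label{lem:global-cutoff}
There is $\psi\in C^2(\R^n)$ such that
\[
        c\sigma\le\psi\le C\sigma,\qquad
        L\psi(x)\le1-c\tr\bigl(G_{D^2u(x)}A_{\sigma(x)}\bigr),\qquad x\in\R^n.
\]
\end{lemma}

\begin{proof}
We add up convex functions, each of which is strictly convex on one dyadic shell. The sum stays of size $\sigma$ because $p>1$.

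Fix a convex $g\in C^2([0,\infty))$ with $g=0$ on $[0,1/4]$, $g''>0$ on $(1/4,\infty)$, and $g'\le1$. For $t_j:=2^jt_0$ define
\[
        \Xi(x):=t_0\bigl(1+\|x\|_{B_{t_0}}^2\bigr)^{1/2}+\sum_{j\ge1}t_j\,g\bigl(\|x\|_{B_{t_j}}\bigr).
\]
By \eqref{eq:gauge}, the $j$-th term vanishes at $x$ when $t_j\ge(4\sqrt n)^{p'}\sigma(x)$. Hence the sum is locally finite, and $\Xi$ is a convex $C^2$ function. The remaining terms with $t_j\ge\sigma$ contribute at most $C\sigma$. Those with $t_j\le\sigma$, including the first, contribute at most
\[
        C\sum_{t_j\le\sigma}t_j(\sigma/t_j)^{1/p}\le C\sigma.
\]
Therefore $0\le\Xi\le C\sigma$.

If $t_j\le\varphi(x)<2t_j$ with $j\ge1$, then $1\le\|x\|_{B_{t_j}}\le2\sqrt n$. On this range $g''(r)$ and $g'(r)/r$ are bounded below, so $D^2\Xi(x)\ge ct_jB_{t_j}$. If $\varphi(x)<2t_0$, the first term gives the same inequality with $j=0$. In both cases $t_j\le\sigma(x)\le3t_j$, and \eqref{eq:Bt} yields $D^2\Xi\ge c\sigma B_\sigma$.

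Set $\psi:=w+t_0-\epsilon\Xi$, where $\epsilon>0$ is so small that $\epsilon\Xi\le\sigma/(2\Lambda_0)$. The bounds for $\psi$ follow from \eqref{eq:comparable}. Finally,
\[
        D^2\psi\le D^2u-Q-c\epsilon\sigma B_\sigma\preceq D^2u-cA_\sigma,
\]
which gives the inequality for $L\psi$.
\end{proof}

\subsection{Localization near an almost maximum}

\begin{proof}[Proof of Theorem~\ref{thm:comparable}]
We compare $\delta_ew$ with $\psi$ on the whole space. The negative term in $L\psi$ lets us localize near a point where their ratio is almost maximal.

Let $e\ne0$ with $|e|_{t_0}$ small, and set
\[
        a:=\sup_{\R^n}\frac{\delta_ew}\psi.
\]
This number is finite, since $\varphi(x\pm e)\le2^{p'-1}(\varphi(x)+\varphi(e))$. We claim that
\begin{equation}\label{eq:ratio}
        a\le C|e|_{t_0}^2.
\end{equation}
We may assume that $a>0$. Let $\eta>0$ be a small constant, fixed in Step~2. Since $\psi\le C\sigma$, there is a point $y$ with
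\[
        a^{-1}\delta_ew(y)\ge\psi(y)-\eta t,\qquad t:=\sigma(y)\ge t_0.
\]

\smallskip
\noindent\emph{Step 1. The adapted ball at $y$ stays at the level $t$.}
Let $|x-y|_t<1/4$. By \eqref{eq:gauge-radius}, $\gamma_t(x-y)<1/4$. Since $\gamma_t(y)<1$, \eqref{eq:gauge} gives $\varphi(x)\le2^{p'}t$. If $\varphi(y)<t/2$, then $\sigma(x)\ge t_0>t/2$. If $\varphi(y)\ge t/2$, then $\gamma_t(y)\ge1/2$ and $\gamma_t(x)\ge1/4$, so $\varphi(x)\ge4^{-p'}t$. In all cases $ct\le\sigma(x)\le Ct$. By \eqref{eq:Bt}, $A_{\sigma(x)}\succeq cA_t$. Hence, on $\{|x-y|_t<1/4\}$,
\[
        0\le w\le Ct,\qquad\psi\ge c_3t,\qquad L\psi\le1-c_3\tr(G_{D^2u}A_t),
\]
where $c_3>0$ is independent of $\eta$.

\smallskip
\noindent\emph{Step 2. Application of the contact estimate.}
Put $\kappa:=c_3/(4kn)$ and
\[
        \Omega:=\{|x-y|_t<1/8\},\qquad
        \widetilde\psi:=\psi+\kappa t|x-y|_t^2,\qquad
        h:=a^{-1}\delta_ew-\widetilde\psi.
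\]
The added term has Hessian $2\kappa G_{A_t}^{-1}\preceq\frac{c_3}2A_t$. Thus
\[
        L\widetilde\psi\le1-\tfrac{c_3}2\tr(G_{D^2u}A_t)\quad\text{in }\Omega.
\]
By the definition of $a$, $h\le-\kappa t/64$ on $\partial\Omega$, whereas $h(y)\ge-\eta t$. Choose $\eta:=\kappa/192$, which is less than $c_3/3$. Then $h(y)\ge\max_{\partial\Omega}h+2\eta t$. At points of $\Omega$ where $h\ge h(y)-\eta t$,
\[
        a^{-1}\delta_ew=h+\widetilde\psi\ge(c_3-2\eta)t\ge\eta t.
\]
By \eqref{eq:Bt} and \eqref{eq:monotone}, $|e|_t\le C|e|_{t_0}$ is small. Proposition~\ref{prop:contact} applies with $A=A_t$ and gives $a\le C|e|_t^2$. This proves \eqref{eq:ratio}.

\smallskip
\noindent\emph{Step 3. Conclusion.}
On $K_{t_0}$ we have $\psi\le Ct_0$, so \eqref{eq:ratio} gives $\delta_ew\le C|e|_{A_{t_0}}^2$ there. Letting $e\to0$ along a fixed direction, we find $D^2w\le CG_{A_{t_0}}^{-1}$ on $K_{t_0}$. Since $t_0\ge4\Lambda_0^2$ was arbitrary, Proposition~\ref{prop:rigidity} shows that $u$ is quadratic.
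\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
The function $\sum_i|x_i|^{p_i}$ satisfies \eqref{eq:growth} with $p=\min p_i$ and $p'=\max p_i$, so $u$ is quadratic. On the $i$-th axis, $u-q$ is a polynomial of degree at most two that grows like $|x_i|^{p_i}$. Since $p_i>1$, it follows that $p_i=2$.
\end{proof}

\appendix

\section{Examples and the role of the hypotheses}\label{app:examples}

The class of elliptic G\r{a}rding--Dirichlet polynomials contains $\sigma_k$ of the real, complex, and quaternionic Hessians, and the products
\[
        \prod_{i_1<\dots<i_m}(\lambda_{i_1}+\dots+\lambda_{i_m})
\]
of sums of eigenvalues; see \cite{HL}. It also contains operators whose symmetry group is not transitive on the sphere, such as
\[
        u_{11}u_{22}\cdots u_{nn}
        \qquad\text{and}\qquad
        u_{nn}\sum_{i<n}u_{ii}-\sum_{i<n}u_{in}^2 .
\]
The first is a product of linear forms. The second is a Lorentzian quadratic form in linear functions of the Hessian. Both are positive on positive definite matrices and have positive definite derivative at $I$.

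Some condition on the shape of the sublevel sets is necessary. On $\mathbb C^2$, the function
\[
        u=|z_1|^2+|z_2+z_1^2|^2
\]
solves $\det(u_{i\bar j})=1$, because $(z_1,z_2)\mapsto(z_1,z_2+z_1^2)$ has Jacobian one. It satisfies $u\ge c|z|-C$, but it is not quadratic. For real $s$, it equals $s^2$ at the points $(\pm s,-s^2)$ and $s^4$ at their midpoint. Thus the convex hull of a large sublevel set reaches levels of a higher order.

The condition $DP(I)>0$ is also necessary. For $P(M)=M_{11}$ on $\Sym(2)$, the function $\frac12x_1^2+x_2^4$ is a solution, and it is itself a growth function.

\end{document}
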